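\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\def\lam{\lambda}
\def\Lam{\Lambda}
\def\rf{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\lnab{\overline{\nabla}}
\def\ldel{\overline{\Delta}}
\def\op{\mathrm{op}}
\newcommand\lmod{\text{-}\mathrm{mod}}
\newcommand\Qdd{Q\text{-}\mathrm{domdim}\,}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\add{add}
\DeclareMathOperator\res{res}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
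\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\title{Tilting modules, minimal covers and the double centralizer property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D90, 16G10, 16E30, 17B10}
\keywords{Double centralizer property, tilting modules, standardly stratified algebras, dominant dimension}

\begin{document}

\begin{abstract}
Hu and Xiao proved that a faithful tilting module over a quasi-hereditary algebra with a simple preserving duality has the double centralizer property. We determine the role of each hypothesis. Quasi-heredity can be removed: over any finite dimensional algebra, the theorem holds for the summands of any faithfully balanced module whose indecomposable summands are self-dual. The dominant dimension formula of Cruz and Erdmann extends to all Wakamatsu tilting modules of this kind. In place of the duality we give a necessary and sufficient condition for the theorem to hold over a standardly stratified algebra and its truncations. Faithfulness can be dropped over a quasi-hereditary algebra exactly when an analogue of Verma's embedding theorem holds. Finally, we show that the question of Mazorchuk and Stroppel on a minimal tilting module with the double centralizer property has a negative answer, both for quasi-hereditary algebras and for properly stratified algebras with a duality.
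\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field, algebras and modules are finite dimensional over $K$, and $D=\Hom_K(-,K)$. Modules are left modules. We say that a module $Q$ \emph{generates} (resp., \emph{cogenerates}) $X$ if $X$ is a quotient (resp., a submodule) of some $Q^{\oplus r}$. We write $\add Q$ for the class of direct summands of the modules $Q^{\oplus r}$.

\begin{dfn} A module $Q$ over an algebra $A$ has the \emph{double centralizer property} if the natural map $A\to\End_{\End_A(Q)}(Q)$ is surjective. It is \emph{faithfully balanced} if this map is bijective.
\end{dfn}

Both properties depend only on $\add Q$. Generators, cogenerators and generalized tilting modules are faithfully balanced; see \cite{CMRS} for more examples. In algebraic Lie theory, $A$ is usually quasi-hereditary or standardly stratified, and a \emph{tilting module} means a module in $\add T$, where $T$ is the characteristic tilting module. Schur--Weyl duality and Soergel's Struktursatz both provide faithfully balanced tilting modules \cite{KSX}. Mazorchuk and Stroppel asked in \cite[Remark 2.5]{MS} whether a standardly stratified algebra has a \emph{least} faithfully balanced tilting module, that is, one which is a direct summand of all the others. Hu and Xiao obtained the following general result.

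\begin{thm}[{\cite[Theorems 1.10, 1.11]{HX}}]\label{HXthm} Over a quasi-hereditary algebra with a simple preserving duality, every faithful tilting module has the double centralizer property, and there is a least such module.
\end{thm}

They also observe that their proof covers properly stratified algebras with such a duality, provided that all tilting modules are cotilting. The strongest refinement known to us uses the following invariant.

\begin{dfn}[{\cite{Cr}}] For $A$-modules $Q$ and $X$, let $\Qdd X$ be the supremum of all $k\geq0$ for which there is an exact sequence $0\to X\to Q^0\to\cdots\to Q^{k-1}$, with all $Q^i\in\add Q$, which stays exact under $\Hom_A(-,Q)$.
\end{dfn}

The number $\Qdd A$ is the faithful dimension of \cite{BS}. It is at least one if and only if $Q$ is faithful, and at least two if and only if $Q$ is faithfully balanced. For the algebras of Theorem \ref{HXthm}, Cruz and Erdmann \cite{CE} proved that $\Qdd A=2\cdot\Qdd T$ for all $Q\in\add T$, extending a formula of Fang and Koenig \cite{FK}. Both \cite{HX} and \cite{CE} rely on a non-vanishing theorem of Mazorchuk and Ovsienko \cite[Corollary 6]{MO}, which needs the stratification as well as the duality.

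Our approach is to compare the following two sets, which index the minimal cover and the minimal cocover of $\add M$ in the sense of Auslander and Smal{\o} \cite{AS}.

\begin{dfn} Let $M(\lam)$, $\lam\in\Lam$, be the indecomposable summands of a module $M$, up to isomorphism. For $\Gamma\subseteq\Lam$ put $M_\Gamma:=\bigoplus_{\lam\in\Gamma}M(\lam)$. Define
\begin{align*}
\cG(M)&:=\{\lam\in\Lam\mid M_{\Lam\setminus\{\lam\}}\text{ does not generate }M(\lam)\},\\
\cC(M)&:=\{\lam\in\Lam\mid M_{\Lam\setminus\{\lam\}}\text{ does not cogenerate }M(\lam)\}.
\end{align*}
\end{dfn}

Our first main result removes the stratification. By a \emph{duality} we mean any contravariant self-equivalence $\circ$ of $A\lmod$.

\begin{thm}\label{main1} Let $A$ be any algebra, $M$ a faithfully balanced $A$-module and $R=\End_A(M)$. Suppose that some duality fixes each indecomposable summand of $M$ up to isomorphism.
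\begin{enumerate}
\item Every faithful module in $\add M$ has the double centralizer property. These modules are exactly the modules in $\add M$ having $M_{\cG(M)}$ as a direct summand.
\item If $\Ext_R^k(M,M)=0$ for all $k>0$, then $\Qdd A=2\cdot\Qdd M$ for every $Q\in\add M$.
\end{enumerate}
Part (1) holds without a duality whenever $\cG(M)=\cC(M)$.
\end{thm}

The vanishing condition in (2) holds for all generalized tilting modules, and more generally for all Wakamatsu tilting modules. Theorem \ref{HXthm} and the formula of Cruz and Erdmann are the case $M=T$.

Next we remove the duality. Let $(A,\Lam,\preceq)$ be standardly stratified in the sense of \cite{CPS}, so that $\preceq$ is a preorder. List its equivalence classes in any sequence compatible with $\preceq$, and let $\Lam_i$ be the union of the first $i$ classes, $0\leq i\leq n$. Let $A_i$ be the largest quotient of $A$ whose simple modules are labelled by $\Lam_i$. Then $A_n=A$, and the \emph{truncation} $A_i$ is standardly stratified with characteristic tilting module $T_{\Lam_i}$. Put
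$$\cG_i:=\cG(T_{\Lam_i}),\qquad \cC_i:=\cC(T_{\Lam_i}).$$
A simple preserving duality passes to each $A_i$, so Theorem \ref{HXthm} is a statement about all truncations at once. Our second main result says exactly when that statement is true.

\begin{thm}\label{main2} For a standardly stratified algebra $A$ the following are equivalent.
\begin{enumerate}
\item For each $i$, every faithful tilting $A_i$-module has the double centralizer property.
\item For each $i$, we have $\cC_i\subseteq\cG_i$ and the single module $T_{\cC_i}$ has the double centralizer property.
\end{enumerate}
In that case $T_{\cC_n}$ is the least faithfully balanced tilting $A$-module. If $\preceq$ is a partial order, then (1) and (2) are equivalent to
\begin{enumerate}
\item[(3)] $\cG_i=\cC_i$ for each $i$.
\end{enumerate}
If $A$ is quasi-hereditary and we write $\Lam_i=\{1,\dots,i\}$, then they are also equivalent to
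\begin{enumerate}
\item[(4)] for all $j<i$, the module $\Delta(j)$ embeds in a module filtered by $\Delta(j+1),\dots,\Delta(i)$ if and only if $\nabla(j)$ is a quotient of a module filtered by $\nabla(j+1),\dots,\nabla(i)$.
\end{enumerate}
\end{thm}

Our third main result says exactly when faithfulness can be dropped. Again no duality is assumed.

\begin{thm}\label{main3} For a quasi-hereditary algebra $A$ the following are equivalent.
\begin{enumerate}
\item Every tilting module has the double centralizer property.
\item Every indecomposable tilting module has the double centralizer property.
\item Whenever $L(\mu)$ is a composition factor of $\Delta(\lam)\oplus\nabla(\lam)$, the module $\Delta(\lam)$ cogenerates $\Delta(\mu)$ and the module $\nabla(\lam)$ generates $\nabla(\mu)$.
\end{enumerate}
\end{thm}

Two natural questions remain. Does Theorem \ref{HXthm} hold for all properly stratified algebras with a simple preserving duality? Does the question of Mazorchuk and Stroppel always have a positive answer? Our fourth main result answers both in the negative, and identifies a part of Theorem \ref{HXthm} which does survive.

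\begin{thm}\label{main4}\leavevmode
\begin{enumerate}
\item Let $A$ be properly stratified with a simple preserving duality. Then a tilting module is faithful if and only if it generates all proper costandard modules. In particular, there is a least faithful tilting module.
\item Over every field there is such an algebra, of dimension $26$, which has a faithful tilting module without the double centralizer property and has no least faithfully balanced tilting module.
\item Over every field there is a quasi-hereditary algebra with five simple modules which has no least faithfully balanced tilting module.
\end{enumerate}
\end{thm}

The truncations cannot be omitted from Theorem \ref{main2}. For one algebra in isolation, $\cG(T)=\cC(T)$ is sufficient but not necessary (Example \ref{sharp}), and we do not give an exact criterion in that setting.

In Section 2 we study the summands of an arbitrary faithfully balanced module and prove Theorem \ref{main1}. Section 3 treats standardly stratified algebras and contains the proofs of Theorem \ref{main2} and Theorem \ref{main4}(1). Theorem \ref{main3} is proved in Section 4, and the two counterexamples are constructed in Section 5.

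\section{Faithfully balanced modules and their summands}

In this section $A$ is any algebra and $M$ is a faithfully balanced $A$-module. We may assume that $M=\bigoplus_{\lam\in\Lam}M(\lam)$. Write $\cG=\cG(M)$, $\cC=\cC(M)$ and $R=\End_A(M)$. Thus $M$ is a left $R$-module and $A=\End_R(M)$. Let $e_\lam\in R$ be the projection onto $M(\lam)$, and let $S(\lam)$ be the head of $Re_\lam$.

For $\Gamma\subseteq\Lam$ put $e=e_\Gamma:=\sum_{\lam\in\Gamma}e_\lam$. Then $M_\Gamma=eM$ and $\End_A(M_\Gamma)=eRe$. The map from $A$ to the double centralizer of $M_\Gamma$ is the restriction map
$$\res_\Gamma:\End_R(M)\longrightarrow\End_{eRe}(eM).$$

\begin{lem}\label{cover} Let $\Gamma\subseteq\Lam$ and $e=e_\Gamma$.
\begin{enumerate}
\item $\cG$ labels the simple quotients of ${}_RM$. Moreover, $M_\Gamma$ generates $M$ if and only if $ReM=M$, if and only if $\Gamma\supseteq\cG$.
\item $\cC$ labels the simple submodules of ${}_RM$. Moreover, $M_\Gamma$ cogenerates $M$ if and only if $e$ kills no nonzero submodule of ${}_RM$, if and only if $\Gamma\supseteq\cC$.
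\item If $\Gamma\supseteq\cG$ or $\Gamma\supseteq\cC$, then $M_\Gamma$ is faithful. If $M_\Gamma$ is faithful, then $\Gamma\supseteq\cG\cap\cC$.
\end{enumerate}
\end{lem}

\begin{proof} The sum of the images of all $A$-maps $eM\to M$ is $ReM$, and $M/ReM$ is the largest quotient of ${}_RM$ killed by $e$. So $M_\Gamma$ generates $M$ if and only if no $S(\lam)$ with $\lam\notin\Gamma$ is a quotient of ${}_RM$. The case $\Gamma=\Lam\setminus\{\lam\}$ identifies $\cG$, and (1) follows. The common kernel of all $A$-maps $M\to eM$ is $\{m\in M\mid eRm=0\}$, the largest submodule of ${}_RM$ killed by $e$. This gives (2) in the same way.

A module which generates or cogenerates a faithful module is faithful. If $\lam\in(\cG\cap\cC)\setminus\Gamma$, then a composite $M\twoheadrightarrow S(\lam)\hookrightarrow M$ is a nonzero element of $\End_R(M)=A$ which kills $eM$. This proves (3).
\end{proof}

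\begin{prop}\label{key} Let $\Gamma\subseteq\Lam$ and $e=e_\Gamma$.
\begin{enumerate}
\item Suppose $\Gamma\supseteq\cG$. If $\Ext^1_R(M,V)=0$ for every submodule $V$ of ${}_RM$ with $eV=0$, then $M_\Gamma$ is faithfully balanced.
\item Suppose $\Gamma\supseteq\cC$. If $\Ext^1_R(W,M)=0$ for every quotient $W$ of ${}_RM$ with $eW=0$, then $M_\Gamma$ is faithfully balanced.
\end{enumerate}
If $\Ext^1_R(M,M)=0$, then in each case the sufficient condition is also necessary.
\end{prop}

\begin{proof} Both parts concern only the $R$-module $M$ and the map $\res_\Gamma$, and $D$ interchanges them. So we treat (1). Since $ReM=M$, the map $\res_\Gamma$ is injective, and multiplication gives an exact sequence
$$0\to N\to Re\otimes_{eRe}eM\to M\to0\qquad\text{with } eN=0.$$
Let $\varphi\in\End_{eRe}(eM)$, and define $\tilde\varphi:Re\otimes_{eRe}eM\to M$ by $r\otimes m\mapsto r\varphi(m)$. The submodule $V:=\tilde\varphi(N)$ is killed by $e$. As $\Ext^1_R(M,V)=0$, the surjection $N\to V$ extends to an element of
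$$\Hom_R(Re\otimes_{eRe}eM,V)\cong\Hom_{eRe}(eM,eV)=0.$$
Hence $V=0$, and $\tilde\varphi$ induces an endomorphism of ${}_RM$ which restricts to $\varphi$.

Conversely, assume that $\Ext^1_R(M,M)=0$ and that $\res_\Gamma$ is surjective. Let $V\subseteq M$ with $eV=0$, and consider an extension
$$0\to V\to E\overset{p}{\to}M\to0.$$
The inclusion $V\to M$ extends to a map $g:E\to M$. Since $p$ induces an isomorphism $eE\to eM$, there is $a\in\End_R(M)$ such that $h:=g-ap$ vanishes on $eE$. The restriction of $h$ to $V$ is the inclusion. Thus $h(E)/V$ is a quotient of $M$ killed by $e$, and so it is zero. Therefore $h$ is a retraction of $E$ onto $V$, and the extension splits.
\end{proof}

\begin{cor}\label{up}\leavevmode
\begin{enumerate}
\item If $\Gamma\supseteq\cG\cup\cC$, then $M_\Gamma$ is faithfully balanced.
\item Suppose that $\Ext^1_R(M,M)=0$, that $\Gamma$ contains $\cG$ or $\cC$, and that $M_\Gamma$ is faithfully balanced. Then $M_{\Gamma'}$ is faithfully balanced for every $\Gamma'\supseteq\Gamma$.
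\end{enumerate}
\end{cor}

\begin{proof} In (1) the only submodule to be tested is $V=0$. In (2), a module killed by $e_{\Gamma'}$ is killed by $e_\Gamma$.
\end{proof}

Corollary \ref{up}(1) is in essence classical. It is a form of the full faithfulness of the intermediate extension functor \cite[\S1.4]{BBD}, and it is close to Morita's criterion for adding a summand to a balanced module \cite{Mor}. For characteristic tilting modules it is \cite[Theorem 1.9]{HX}.

\begin{lem}\label{symm} Suppose that a duality $\circ$ fixes each $M(\lam)$. Then, for all $k$ and $\lam$, we have $\Ext_R^k(M,S(\lam))\neq0$ if and only if $\Ext^k_R(S(\lam),M)\neq0$.
\end{lem}

\begin{proof} Form the complex $A\to M^0\to M^1\to\cdots$ by taking minimal left $\add M$-approximations of $A$ and of the successive cokernels. The functor $\Hom_A(-,M)$ turns it into a minimal projective resolution of ${}_RM$. So $\Ext_R^k(M,S(\lam))\neq0$ if and only if $M(\lam)$ is a summand of $M^k$.

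Form $\cdots\to M_1\to M_0\to DA$ dually, using minimal right approximations. The functor $\Hom_A(M,-)$ turns it into a minimal projective resolution of the right $R$-module $DM$. So $\Ext_R^k(S(\lam),M)\neq0$ if and only if $M(\lam)$ is a summand of $M_k$.

The duality takes the first complex to the complex of minimal right approximations of $A^\circ$. Since $\add A^\circ=\add DA$, the modules $M^k\cong(M^k)^\circ$ and $M_k$ have the same indecomposable summands.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main1}:}
A duality fixing each $M(\lam)$ exchanges generation and cogeneration, so it forces $\cG=\cC$. If $\cG=\cC$, then by Lemma \ref{cover}(3) the module $M_\Gamma$ is faithful exactly when $\Gamma\supseteq\cG$. It is then faithfully balanced by Corollary \ref{up}(1). This proves (1) and the last assertion.

For (2) we may take $Q=eM$ with $e=e_\Gamma$. Put $B=eRe$, and let $\mathcal D$ be the bounded below derived category of $R\lmod$. The functor $N\mapsto eN$ has the right adjoint $\RHom_B(eR,-)$. Complete the unit of this adjunction to a triangle
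$$J\to M\to\RHom_B(eR,eM)\to J[1].$$
The unit becomes invertible after multiplying by $e$, so $e$ kills every $H^q(J)$. For every $R$-module $N$ there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\Hom_{\mathcal D}(N,J[k])\to\Ext^k_R(N,M)\to\Ext^k_B(eN,eM)\to\Hom_{\mathcal D}(N,J[k+1])\to\cdots.
\end{equation}

Let $X$ be $M$ or $A$, and put $N=\Hom_A(X,M)$, which is $R$ or $M$ respectively. In both cases $\Hom_R(N,M)=X$ and $\Ext^k_R(N,M)=0$ for $k>0$. Take a complex
\begin{equation}\label{approx} 0\to X\to Q^0\to Q^1\to\cdots\end{equation}
of successive left $\add Q$-approximations, with $X$ in degree zero. Then $\Hom_A(Q^\bullet,Q)$ is a projective resolution of the $B$-module $eN$, and applying $\Hom_B(-,Q)$ to it gives back $Q^\bullet$. By \eqref{les}, the $k$th cohomology of \eqref{approx} is therefore $\Hom_{\mathcal D}(N,J[k])$. Every sequence in the definition of $\Qdd X$ is the beginning of such a complex. Hence
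$$d:=\Qdd M=\inf\{k\mid H^k(J)\neq0\},\qquad \Qdd A=\inf\{k\mid\Hom_{\mathcal D}(M,J[k])\neq0\}.$$
If $d=\infty$, then $J=0$ and both numbers are infinite. Assume $d<\infty$.

Let $S$ be a simple $R$-module with $eS=0$. By \eqref{les}, $\Ext^k_R(S,M)\cong\Hom_{\mathcal D}(S,J[k])$. This space is zero for $k<d$ and is $\Hom_R(S,H^d(J))$ for $k=d$. Lemma \ref{symm} now gives two facts. First, $\Ext_R^k(M,V)=0$ whenever $k<d$ and $eV=0$. Second, $\Ext^d_R(M,S)\neq0$ for a simple submodule $S$ of $H^d(J)$. By the first fact, $\Ext^d_R(M,S)$ embeds in $\Ext^d_R(M,H^d(J))$. So the spectral sequence
$$E_2^{p,q}=\Ext^p_R(M,H^q(J))\ \Longrightarrow\ \Hom_{\mathcal D}(M,J[p+q])$$
is concentrated in the region $p,q\geq d$, and its corner $E_2^{d,d}$ is nonzero. We conclude that $\Qdd A=2d$.\qed

\begin{cor} Under the hypotheses of Theorem \ref{main1}(2), the classical dominant dimension of $A$ is even or infinite.
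\end{cor}

\begin{proof} The sum $Q$ of the indecomposable projective-injective modules lies in $\add M$, because $M$ is faithful. Apply the formula to $Q$.
\end{proof}

\begin{exmp} Theorem \ref{main1} also applies on the other side of a Schur--Weyl duality. Let $A$ be as in Theorem \ref{HXthm}, let $Q$ be a faithful tilting module, and put $B=\End_A(Q)$. For instance, $B$ may be the image of a Brauer algebra on symplectic tensor space. The $B$-module $Q$ is faithfully balanced, with endomorphism algebra $A$. The head and socle of ${}_AQ$ are isomorphic, so $\cG({}_BQ)=\cC({}_BQ)$ by Lemma \ref{cover}. Hence, for every idempotent $f\in A$, the map $B\to\End_{fAf}(fQ)$ is bijective as soon as it is injective.
\end{exmp}

\section{Standardly stratified algebras and their truncations}

Let $(A,\Lam,\preceq)$ be standardly stratified. As in \cite{HX}, stratified algebras are assumed to be split over $K$. We write $L(\lam)$, $P(\lam)$, $\Delta(\lam)$, $\ldel(\lam)$, $\nabla(\lam)$, $\lnab(\lam)$ for the simple, projective, standard, proper standard, costandard and proper costandard modules. Thus the composition factors of $\Delta(\lam)$ have labels $\preceq\lam$, and the kernel of $P(\lam)\to\Delta(\lam)$ is filtered by modules $\Delta(\mu)$ with $\mu\succ\lam$. The tilting modules are the objects of $\rf(\Delta)\cap\rf(\lnab)=\add T$, where $T=\bigoplus_{\lam\in\Lam}T(\lam)$. We use the following standard facts; see \cite{AHLU,F}.
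\begin{enumerate}
\item[(S1)] $\Ext^k_A(\Delta(\lam),\lnab(\mu))=0$ unless $k=0$ and $\lam=\mu$.
\item[(S2)] $\Delta(\lam)$ embeds in $T(\lam)$, with cokernel filtered by modules $\Delta(\mu)$ with $\mu\prec\lam$. Also, $\lnab(\lam)$ is a quotient of $T(\lam)$.
\item[(S3)] $T$ is a generalized tilting module. Hence, by \cite{Mi}, it is faithfully balanced and $\Ext^k_R(T,T)=0$ for $k>0$, where $R=\End_A(T)$.
\item[(S4)] For $\lam\in\Lam_i$, the modules $\Delta(\lam)$, $\lnab(\lam)$ and $T(\lam)$ are the same for $A_i$ and for $A$.
\end{enumerate}
So Section 2 applies with $M=T$. By (S1) and induction on the length of a filtration, a tilting module which cogenerates all $\Delta(\lam)$ cogenerates every module in $\rf(\Delta)$. Likewise, one which generates all $\lnab(\lam)$ generates every module in $\rf(\lnab)$. Together with (S2) and Lemma \ref{cover}, this gives
\begin{equation}\label{std}
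T_\Gamma\text{ cogenerates all }\Delta(\lam)\iff\Gamma\supseteq\cC_n,\qquad
T_\Gamma\text{ generates all }\lnab(\lam)\iff\Gamma\supseteq\cG_n.
\end{equation}

By definition, $\cG_n\cap\Lam_{n-1}\subseteq\cG_{n-1}$ and $\cC_n\cap\Lam_{n-1}\subseteq\cC_{n-1}$. The main point of this section is that a label which drops out of $\cG$ at this step reappears in homological degree one.

\begin{prop}\label{step} Put $\Omega=\Lam\setminus\Lam_{n-1}$.
\begin{enumerate}
\item We have $\Omega\subseteq\cG_n$. If $\mu\in\cG_{n-1}\setminus\cG_n$, then $\Ext^1_R(T,S(\mu))\neq0$.
\item Suppose $|\Omega|=1$. Then $\Omega\subseteq\cC_n$. If $\mu\in\cC_{n-1}\setminus\cC_n$, then $\Ext^1_R(S(\mu),T)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof} For $\lam\in\Omega$ we have $\Delta(\lam)=P(\lam)=Af_\lam$, with $f_\lam\in A$ an idempotent. The space $f_\lam T$ is a nonzero direct summand of ${}_RT$. Its composition factors have labels in $\Omega$, because $f_\lam T(\nu)=0$ for $\nu\in\Lam_{n-1}$. Applying $\Hom_A(-,T)$ to $\Delta(\lam)\hookrightarrow T(\lam)$ gives a surjection $Re_\lam\to f_\lam T$, by (S1) and (S2). So $f_\lam T$ has head $S(\lam)$, and $\lam\in\cG_n$.

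Let $\mu\in\cG_{n-1}\setminus\cG_n$ and $e=e_{\Lam_{n-1}\setminus\{\mu\}}$. The composition factors of the $R$-module $T/ReT$ have labels in $\Omega\cup\{\mu\}$. The label $\mu$ does occur, since $eT$ does not generate $T(\mu)$. Choose a quotient $W$ of $T/ReT$ of least length in which $S(\mu)$ occurs. By minimality there is an exact sequence
$$0\to S(\mu)\to W\to W'\to0$$
in which all composition factors of $W'$ have labels in $\Omega$. It does not split, because $\mu\notin\cG_n$. Thus $\Ext^1_R(S(\lam),S(\mu))\neq0$ for some $\lam\in\Omega$. Since $\Hom_R(\rad (f_\lam T),S(\mu))=0$, this space embeds in $\Ext^1_R(f_\lam T,S(\mu))$. This proves (1).

If $\Omega=\{\lam\}$, then $S(\lam)$ is the only composition factor of $f_\lam T$. So it is also a submodule, and $\lam\in\cC_n$. Let $\mu\in\cC_{n-1}\setminus\cC_n$ and define $e$ as before. The submodule $\{t\in T\mid eRt=0\}$ has composition factors among $S(\lam)$ and $S(\mu)$. The module $S(\mu)$ occurs in it, but not in its socle. The dual of the argument above gives $0\neq\Ext^1_R(S(\mu),S(\lam))\hookrightarrow\Ext^1_R(S(\mu),f_\lam T)$.
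\end{proof}

When $\preceq$ is a partial order we write $\Lam_i=\{1,\dots,i\}$ and replace $\preceq$ by the natural order; this does not change the modules above. Let $U^{>j}$ denote the trace of $P(j+1)\oplus\cdots\oplus P(n)$ in a module $U$. For $U\in\rf(\Delta)$, each $U^{>j-1}/U^{>j}$ is a direct sum of copies of $\Delta(j)$. Let $N(j)\subseteq\Delta(j)$ be the common kernel of the non-invertible endomorphisms of $\Delta(j)$. If $A$ is quasi-hereditary, then $N(j)=\Delta(j)$.

\begin{lem}\label{layer} Suppose that $\preceq$ is a partial order.
\begin{enumerate}
\item Let $U$ be a tilting module with no summand $T(j)$. Then $g(N(j))\subseteq U^{>j}$ for every homomorphism $g:\Delta(j)\to U$.
\item If $j\notin\cC_n$, then $N(j)$ embeds in a module filtered by $\Delta(j+1),\dots,\Delta(n)$.
\item If $\lnab(j)$ is a quotient of a module $W$ filtered by $\lnab(j+1),\dots,\lnab(n)$, then $j\notin\cG_n$.
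\end{enumerate}
\end{lem}

\begin{proof} (1) The image of $g$ lies in $U^{>j-1}$. Write $U^{>j-1}/U^{>j}\cong\Delta(j)^{\oplus s}$, and let $p:U^{>j-1}\to\Delta(j)$ be one of the $s$ resulting projections. Both $T(j)/\Delta(j)$ and $U/U^{>j-1}$ lie in $\rf(\Delta)$. So by (S1), $g$ and $p$ extend to maps $\tilde g:T(j)\to U$ and $\tilde p:U\to T(j)$. If $pg$ were invertible, then $\tilde p\tilde g$ would not be nilpotent. It would then be invertible, and $T(j)$ would be a summand of $U$. Hence $pg$ kills $N(j)$ for each $p$, as required.

(2) If $j\notin\cC_n$, then $\Delta(j)\subseteq T(j)$ embeds in a module $U$ as in (1).

(3) We know that $T$ generates $W$, and $\Hom_A(T(j),W)=0$ by (S1) and (S2). So $T_{\Lam\setminus\{j\}}$ generates $\lnab(j)$. It generates the other $\lnab(k)$ by (S2). Now use \eqref{std}.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main2}:}
Assume (2), and let $T_\Gamma$ be a faithful tilting $A_i$-module. By Lemma \ref{cover}(3), $\Gamma\supseteq\cG_i\cap\cC_i=\cC_i$, and $T_{\cC_i}$ is itself faithful over $A_i$. So $T_\Gamma$ is faithfully balanced by Corollary \ref{up}(2). This proves (1) and the assertion about the least module.

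Assume (1). The faithful $A_i$-module $T_{\cC_i}$ then has the double centralizer property. We prove $\cC_i\subseteq\cG_i$ by induction on $i$, both sets being empty for $i=0$. In the induction step we may take $i=n$. Suppose that $\mu\in\cC_n\setminus\cG_n$. Then $\mu\in\Lam_{n-1}$ by Proposition \ref{step}(1), and so $\mu\in\cC_{n-1}\subseteq\cG_{n-1}$. The same proposition gives $\Ext^1_R(T,S(\mu))\neq0$. Put $\Gamma=\Lam\setminus\{\mu\}$. Since $\Gamma\supseteq\cG_n$, the module $T_\Gamma$ is faithful, and hence faithfully balanced. But $S(\mu)$ is a submodule of ${}_RT$ killed by $e_\Gamma$. This contradicts the necessity in Proposition \ref{key}(1). So (2) holds.

Let $\preceq$ be a partial order. Assuming (1), the same induction with Propositions \ref{step}(2) and \ref{key}(2) gives $\cG_i\subseteq\cC_i$. Thus (1) implies (3). The converse is the last assertion of Theorem \ref{main1}.

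Finally, let $A$ be quasi-hereditary. Passing to $A^{\op}$ by $D$ interchanges $\Delta$ with $\nabla$ and $\cG_i$ with $\cC_i$. Apply parts (2) and (3) of Lemma \ref{layer} to $A_i$ and to $A_i^{\op}$. They show that the first condition in (4) is equivalent to $j\notin\cC_i$, and the second to $j\notin\cG_i$. Since $i\in\cG_i\cap\cC_i$, conditions (3) and (4) are equivalent.\qed

\begin{exmp}\label{sharp} Let $A$ be the path algebra of $3\to2\to1$ modulo the path of length two. It is quasi-hereditary with $\Delta(j)=T(j)=P(j)$. Here $\cG(T)=\{1,2,3\}$ and $\cC(T)=\{2,3\}$. The basic faithful tilting modules are $A$ and the projective-injective module $P(2)\oplus P(3)$. Both are faithfully balanced, the second because $0\to P(1)\to P(2)\to P(3)$ is exact. So conditions (1) and (3) of Theorem \ref{main2} are not equivalent for a single value of $i$. The same algebra, with the preorder having one class, shows that (1) does not imply (3) for general preorders.
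\end{exmp}

\medskip\noindent\textbf{Proof of Theorem \ref{main4}(1):}
Here $\preceq$ is a partial order and each $\Delta(k)$ is filtered by copies of $\ldel(k)$. By Lemma \ref{cover}(3) and \eqref{std}, it suffices to prove that $\cG_n\subseteq\cC_n$.

Let $j\notin\cC_n$ and $E=\End_A(\Delta(j))$. Then $E$ is local, $\dim E=[\Delta(j):L(j)]$, and $\ldel(j)=\Delta(j)/(\rad E)\Delta(j)$. Since $L(j)$ occurs once in $\ldel(j)$, we have $\dim\Delta(j)=\dim E\cdot\dim\ldel(j)$. By Nakayama's lemma, $\Delta(j)$ is a free $E$-module. Choose $z\neq0$ in the last nonzero power of $\rad E$ (take $z=1$ if $E=K$). By freeness, the kernel of $z$ on $\Delta(j)$ is $(\rad E)\Delta(j)$. Its image lies in $N(j)$. Hence $\ldel(j)$ embeds in $N(j)$.

By Lemma \ref{layer}(2), $\ldel(j)$ therefore embeds in a module filtered by $\ldel(j+1),\dots,\ldel(n)$. The duality sends $\ldel(k)$ to $\lnab(k)$, so Lemma \ref{layer}(3) gives $j\notin\cG_n$.\qed

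\begin{rem} For these algebras, Corollary \ref{up}(2) gives an exact test without truncations. Every faithful tilting module has the double centralizer property if and only if $T_{\cG_n}$ has it.
\end{rem}

\section{Tilting modules which need not be faithful}

In this section $A$ is quasi-hereditary. Let $\unlhd$ be the partial order generated by the relations $\mu\unlhd\lam$, where $L(\mu)$ is a composition factor of $\Delta(\lam)\oplus\nabla(\lam)$. By BGG reciprocity, the kernel of $P(\lam)\to\Delta(\lam)$ is filtered by modules $\Delta(\nu)$ with $\nu\rhd\lam$. Hence $A$ is quasi-hereditary for every total order refining $\unlhd$, with the same standard, costandard and tilting modules.

\begin{lem}\label{top} Let $\Lam=\{1<\dots<n\}$ with $n\geq2$. Suppose that $T(n)$ has the double centralizer property and that $L(n-1)$ is a composition factor of $\Delta(n)\oplus\nabla(n)$. Then $\Delta(n)$ cogenerates $\Delta(n-1)$ and $\nabla(n)$ generates $\nabla(n-1)$.
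\end{lem}

\begin{proof} Put $Q=T(n)$, $B=\End_A(Q)$ and $X=Q/\Delta(n)$. We first show that $Q$ cogenerates $X$; compare \cite[Lemma 2.1]{CMRS}. Write $\Delta(n)\cong Af$ with $f$ an idempotent, and let $v\in fQ$ be the image of $f$. Since $\Ext^1_A(X,Q)=0$, we have $fQ=Bv$. Let $w\in Q$ represent an element of $X$ killed by all maps $X\to Q$. This means that $bv=0$ implies $bw=0$, for $b\in B$. So $bv\mapsto bw$ is a well-defined $B$-map $fQ\to Q$, which we extend by zero on $(1-f)Q$. By hypothesis it is given by some $a\in A$. Thus $w=av\in\Delta(n)$, as required.

Suppose that $L(n-1)$ occurs in $\nabla(n)$. Then it occurs in $X$, which maps onto $\nabla(n)/L(n)$. As $X$ is filtered by $\Delta(1),\dots,\Delta(n-1)$, it has a submodule $\Delta(n-1)$. So $\Delta(n-1)$ embeds in some $Q^{\oplus r}$. By Lemma \ref{layer}(1), the image lies in $\Delta(n)^{\oplus r}$. We have proved the first of the implications
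\begin{align*}
[\nabla(n):L(n-1)]\neq0\ &\Longrightarrow\ \Delta(n)\text{ cogenerates }\Delta(n-1),\\
[\Delta(n):L(n-1)]\neq0\ &\Longrightarrow\ \nabla(n)\text{ generates }\nabla(n-1).
\end{align*}
The second is the first for $A^{\op}$, since $D$ preserves the double centralizer property. The conclusion of each implies the hypothesis of the other. One of the hypotheses holds, so both conclusions hold.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main3}:}
Clearly (1) implies (2). Assume (2). Generation and cogeneration are transitive, so it is enough to prove (3) when $\lam$ covers $\mu$ in the order $\unlhd$. In that case $L(\mu)$ occurs in $\Delta(\lam)\oplus\nabla(\lam)$. Refine $\unlhd$ to a total order which lists first the elements $\nu\lhd\lam$ other than $\mu$, then $\mu$, then $\lam$, and then the rest. Now apply Lemma \ref{top} to the truncation whose largest label is $\lam$.

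Assume (3), and let $\Gamma\subseteq\Lam$. Refine $\unlhd$ to a total order for which the set $\{\mu\mid\mu\unlhd\lam\text{ for some }\lam\in\Gamma\}$ is an initial segment $\Lam_i$. By (3) and (S2), $T_\Gamma$ cogenerates $\Delta(\mu)$ and generates $\nabla(\mu)$ for every $\mu\in\Lam_i$. By \eqref{std} and Corollary \ref{up}(1), it is faithfully balanced over $A_i$. So it has the double centralizer property over $A$.\qed

\begin{exmp} Let $A\lmod$ be a block of the category $\mathcal O$ of a complex semisimple Lie algebra. By the theorems of Verma and Bernstein--Gelfand--Gelfand \cite[\S5.1]{Hum}, $\Delta(\mu)$ embeds in $\Delta(\lam)$ whenever $[\Delta(\lam):L(\mu)]\neq0$. With the usual duality this gives condition (3). Hence every tilting $A$-module, faithful or not, has the double centralizer property.
\end{exmp}

\begin{exmp} Take the quiver with $a\geq1$ arrows $1\to2$ and $b\geq1$ arrows $2\to1$, and set all paths $2\to1\to2$ equal to zero. This algebra is quasi-hereditary with $\Delta(1)=\nabla(1)=L(1)$. The socle of $\Delta(2)$ is $L(1)^{\oplus b}$ and the head of $\nabla(2)$ is $L(1)^{\oplus a}$. So the conditions of Theorems \ref{main2} and \ref{main3} hold. For $a\neq b$ there is no simple preserving duality.
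\end{exmp}

\section{The question of Mazorchuk and Stroppel}

Both counterexamples are built from one algebra. Let $Z$ be the path algebra of $0\rightleftarrows1$ modulo the path $1\to0\to1$. It has dimension five and is quasi-hereditary for $0<1$. We have $\Delta(0)=\nabla(0)=T(0)=L(0)$. Listing the composition factors of uniserial modules from the head, we also have
$$T(1)=P(0)=(0,1,0),\qquad\Delta(1)=P(1)=(1,0),\qquad\nabla(1)=(0,1).$$

Put $C=Z\otimes_KZ$. It is quasi-hereditary for the order $00<01<10<11$, and its simple, standard, costandard and indecomposable tilting modules are the tensor products of those of $Z$. Reversing the arrows gives an anti-involution of $C$ which fixes the vertex idempotents. We need three properties.
\begin{enumerate}
\item[(C1)] Every standard $C$-module has socle $L(00)$. Every costandard and every indecomposable tilting $C$-module has head $L(00)$. The module $T(11)=P(00)$ is the injective hull of $L(00)$.
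\item[(C2)] $\Ext^1_C(X,L(11))=0$ for $X\in\rf(\nabla)$.
\item[(C3)] There is an exact sequence
$$0\to C\to T(11)^{\oplus4}\to T(01)^{\oplus2}\oplus T(10)^{\oplus2}\to T(00)\to0.$$
\end{enumerate}
Property (C1) is read off from the two factors. Property (C2) follows from the K\"unneth formula, as $\Hom_Z(\nabla(i),L(1))=0$ for $i=0,1$. The sequence in (C3) is the tensor square of the coresolution $0\to Z\to T(1)^{\oplus2}\to T(0)\to0$. All its kernels lie in $\rf(\Delta)$, which is closed under kernels of surjections.

The first construction adds a loop at the least vertex. It is suggested by the example in \cite{FM} of a properly stratified algebra whose Ringel dual is not properly stratified.

\medskip\noindent\textbf{Proof of Theorem \ref{main4}(2):}
Let $f_\lam\in C$ be the vertex idempotents, let $f=f_{00}$, and let $\chi:C\to K$ be the character of $L(00)$. Define
$$A=C\oplus Kz,\qquad z^2=0,\qquad cz=zc=\chi(c)z\quad(c\in C).$$
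Then $\dim A=26$. The anti-involution of $C$ extends by $z\mapsto z$ and gives a simple preserving duality. We view $C$-modules as $A$-modules through $C=A/Kz$.

For $\lam\neq00$ we have $Af_\lam=Cf_\lam$, and the trace of these projectives in $Af$ is $(\rad C)f$. It follows that $A$ is properly stratified, with $\Delta_A(\lam)=\Delta_C(\lam)$ for $\lam\neq00$, and with $\Delta_A(00)=Af/(\rad C)f$ of dimension two. Moreover, $\lnab_A(\lam)=\nabla_C(\lam)$ for all $\lam$.

Let $F=A\otimes_C-$. For a $C$-module $X$ there is a natural exact sequence
$$0\to Kz\otimes_CX\to FX\to X\to0.$$
Its first term is a sum of copies of $L(00)$, naturally isomorphic to $D\Hom_C(X,L(00))$. Since $L(00)=\nabla_C(00)$, the functor $F$ is exact on $\rf(\Delta_C)$. It sends $\Delta_C(\lam)$ to $\Delta_A(\lam)$, and $\rf(\nabla_C)$ into $\rf(\lnab_A)$. So $FT_C(\lam)$ is tilting. By (C1) it is a quotient of $Af$, and hence indecomposable. Therefore $T_A(\lam)=FT_C(\lam)$, and in particular $T_A(11)=Af$. For the rest of this proof, $T$ refers to $A$ and $R=\End_A(T)$.

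Apply $F$ and then $\Hom_A(-,T)$ to (C3). We obtain a projective resolution
$$0\to Re_{00}\to(Re_{01})^{\oplus2}\oplus(Re_{10})^{\oplus2}\to(Re_{11})^{\oplus4}\to T\to0.$$
Thus $\cG(T)=\{11\}$ and $\Ext^1_R(T,S(00))=0$. So $T(11)$ is faithful, and by Proposition \ref{key}(1) the module
$$Q_1=T(11)\oplus T(01)\oplus T(10)$$
is faithfully balanced. By (C1), each $\Delta_A(\lam)$ with $\lam\neq00$ embeds in $(\rad C)f\subseteq T(11)$. So $\cC(T)\subseteq\{00,11\}$ by \eqref{std}. By Corollary \ref{up}(1), the module
$$Q_2=T(11)\oplus T(00)$$
is faithfully balanced too.

The only nonzero common summand of $Q_1$ and $Q_2$ is $T(11)=Af$. It remains to show that $Af$ does not have the double centralizer property. Its endomorphisms are the right multiplications by
$$B=fAf\cong K[x,y,z]/(x^2,y^2,z^2,xz,yz).$$
The socle of $B$ has basis $xy,z$, and the $B$-module $f_{11}Af$ is one-dimensional. Hence
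$$\dim f\End_B(Af)f_{11}=\dim\Hom_B(f_{11}Af,B)=2,\qquad\text{whereas}\qquad\dim fAf_{11}=1.$$
So $A\to\End_B(Af)$ is not surjective.\qed

\medskip
For the second counterexample it is easier to construct the Ringel dual first.

\medskip\noindent\textbf{Proof of Theorem \ref{main4}(3):}
Consider the $C$-modules
$$V=L(1)\otimes\nabla(1),\qquad Y=\bigl(\nabla(1)\otimes P(0)\bigr)\big/\bigl(L(1)\otimes\soc P(0)\bigr).$$
The module $V$ has length two, head $L(10)$ and socle $L(11)$. Filtering the first and the second tensor factor of $Y$ gives exact sequences
$$0\to V\to Y\to T(01)\to0,\qquad 0\to L(00)\to Y\to\nabla(11)\to0.$$
In particular $Y\in\rf(\nabla)$, and its only simple quotient is $L(00)$.

Let $R$ be the one-point extension of $C$ by $V$. This basic algebra has one new simple module $L(\omega)$, which is injective, and $\rad P(\omega)=V$. The other indecomposable projectives are those of $C$. With $\omega$ as largest label, $R$ is quasi-hereditary. We have $\Delta(\omega)=P(\omega)$ and $\nabla(\omega)=L(\omega)$, and the other standard and costandard modules are unchanged. Let $U$ be the pushout of the inclusions of $V$ in $P(\omega)$ and in $Y$. There are exact sequences
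\begin{gather}
0\to V\to P(\omega)\oplus Y\to U\to0,\label{push}\\
0\to P(\omega)\to U\overset{p}{\to}T(01)\to0,\qquad0\to Y\to U\to L(\omega)\to0.\label{two}
\end{gather}
By \eqref{two}, $U$ is a tilting $R$-module having $T(\omega)$ as a summand. The sequence \eqref{push} does not split, because $L(10)$ is not a quotient of its middle term.

Let $M$ be the direct sum of $U$ and the four indecomposable tilting $C$-modules, and put $A=\End_R(M)$. By Ringel duality \cite{R}, $A$ is quasi-hereditary with five simple modules, $M$ is its characteristic tilting module, and $\End_A(M)=R$. So we are in the setting of Section 2, with $\Lam=\{00,01,10,11,\omega\}$, $S(\lam)=L(\lam)$ and $\Ext^1_R(M,M)=0$. The two filtrations of ${}_RM$, together with (C1), give
$$\cG\subseteq\{00,\omega\},\qquad\cC\subseteq\{00,11\}.$$
Also $00\in\cG\cap\cC$, since $L(00)$ is a summand of ${}_RM$.

By Corollary \ref{up}(1), $M_{\Lam\setminus\{10\}}$ is faithfully balanced. By (C2) and the first sequence in \eqref{two}, $\Ext^1_R(M,L(11))=0$. So $M_{\Lam\setminus\{11\}}$ is faithfully balanced, by Proposition \ref{key}(1).

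Suppose that $M_\Gamma$ is a least faithfully balanced tilting $A$-module, and put $e=e_\Gamma$. Then $\Gamma$ contains neither $10$ nor $11$, so $eV=0$. By Lemma \ref{cover}(3), $00\in\Gamma$. There are two cases.

If $\omega\in\Gamma$, then $\Gamma\supseteq\cG$. Since $V\subseteq U\subseteq M$, the necessity in Proposition \ref{key}(1) gives $\Ext^1_R(U,V)=0$. This is false, as \eqref{push} does not split.

If $\omega\notin\Gamma$, then $eP(\omega)=0$, so $p$ induces an isomorphism $eU\to eT(01)$. Both $U$ and $T(01)$ are summands of ${}_RM$, and $\res_\Gamma$ is bijective. Hence the inverse of this isomorphism lifts to an inverse of $p$. This is false, as $p$ has nonzero kernel.

Both cases are impossible, and the proof is complete.\qed

\end{document}
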